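\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Maximal-closed subgroups of Sym$(\mathbb{N})$ with finite suborbits via the group-reducts of the infinite primitive distance-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group-reduct of a structure is given by a closed permutation group containing its automorphism group. Let $\Gamma_{k,l}$ be the tree-like graph in which every vertex lies in $k$ cliques of size $l$. We prove that for $k\geq2$ and $l\geq3$ this graph has no proper non-trivial group-reducts, which settles a problem left open by Bodirsky and Macpherson. More generally, if a group of automorphisms of $\Gamma_{k,l}$ has sufficiently large half-tree fixators, then adjoining any permutation that is not an automorphism produces a highly transitive group.

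It follows that the automorphism group of an infinite, connected, locally finite distance-transitive graph is maximal-closed in the symmetric group exactly when the graph is not bipartite. In particular, Sym$(\mathbb{N})$ has infinitely many pairwise non-conjugate maximal-closed subgroups with compact point stabilisers.
\end{abstract}

A structure can be weakened by forgetting some of its definable relations, or by enlarging its automorphism group to another closed permutation group. For $\aleph_0$-categorical structures the two operations are equivalent. In general they are not, and one speaks of \emph{definable reducts} and \emph{group-reducts}. This article determines the group-reducts of a family of graphs that are far from being $\aleph_0$-categorical.

On the side of reducts, Junker and Ziegler \cite{jz} asked whether a structure that is not $\aleph_0$-categorical must have infinitely many of them. Bodirsky and Macpherson \cite{bm} gave a counterexample in both senses, carried by a dense set of ends of a tree; their group-theoretic argument rests on the classification of primitive Jordan groups. In Section 5 of the same paper they exhibit an infinite family of locally finite distance-transitive graphs with no proper non-trivial definable reducts. They were unable to show, for any graph in the family, that it has no proper non-trivial group-reducts. We prove this for all the graphs $\Gamma_{k,l}$ with $k\geq2$ and $l\geq3$. The difficulty is that there are continuum many invariant relations, most of them not first-order definable. An example is `the distance from $x$ to $y$ lies in $S$', for an arbitrary set $S$ of integers.

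On the side of permutation groups, the result gives a new kind of maximal-closed subgroup of $\Sym(\N)$. Besides the example of \cite{bm}, the known ones include oligomorphic groups, of which Agarwal and Kompatscher \cite{ak} found $2^{\aleph_0}$, and the affine and projective groups of Kaplan and Simon \cite{ks} and of Bogomolov and Rovinsky \cite{br}. In all of these the point stabilisers have infinite orbits. As far as we know, ours are the first examples in which all suborbits are finite.

One step of our proof is adapted from the treatment of the Henson digraphs in \cite{ak}. There one names finitely many constants, uses \emph{independent orbits} to place an arbitrary finite configuration away from them, and converts each unexpected behaviour between orbits into a map that alters a single edge. Repeated use of such a map then forces the group to be large. Here the corresponding step is to move a single vertex (Lemma \ref{onevertex}), and half-trees that miss the constants resemble the independent orbits. The behaviours in \cite{ak} belong to canonical functions, which are supplied by Ramsey theory \cite{bpt}, and the required Ramsey property fails for $\Gamma_{k,l}$. We study instead how the orbit of a vertex varies with its distance from the constants, and we rely on the fact that a finite set can meet only boundedly many pairwise disjoint sets. We also use the double commutator argument going back to Higman \cite{hig}, and the tidying argument of Willis \cite{wil}. Both are given in full where they are needed.

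The article is organised as follows. Section 1 describes the graphs and introduces profiles, which resemble behaviours. The main result is stated in Section 2.1. Section 2.2 gives two criteria for a group to be the full symmetric group, Section 2.3 analyses the possible profiles, and Section 2.4 completes the proof. Section 3 draws the consequences for maximal-closed subgroups.

\section{Preliminaries}

\subsection{Notational Conventions}
Permutations act on the left, $[f,g]=fgf^{-1}g^{-1}$, and $\supp f$ is the set of points moved by $f$. If $H\leq\Sym(V)$ and $F\subseteq V$, then $H_{(F)}$ is the pointwise stabiliser of $F$. We put $H^U=H_{(V\setminus U)}$, the group of elements of $H$ supported in $U$. Topological terms for groups refer to pointwise convergence. The set $\N$ contains $0$, and congruence modulo $0$ means equality.

\subsection{The Graphs}
For integers $k,l\geq2$, let $\Gamma_{k,l}$ be the graph whose maximal cliques, called \emph{blocks}, all have size $l$, in which each vertex lies in exactly $k$ blocks, and whose vertex--block incidence graph is a tree. Until Section 3 we fix $k\geq2$ and $l\geq3$. We write $\Gamma=\Gamma_{k,l}$, $V$ for its vertex set, $d$ for its metric, and
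\[q=(k-1)(l-1)\geq2.\]
Geodesics in $\Gamma$ are unique. A ball of radius $R$ has at most $2q^{R+1}$ vertices.

\begin{Def}
Let $w$ be a block and $v\in w$.
\begin{enumerate}[(i)]
\item The \emph{cone} $C=C(w,v)$ is the component of $v$ after the edges of $w$ are deleted. Its \emph{root} is $v$.
\item The \emph{depth} of $x\in C$ is $d(x,v)$. The \emph{level} $C[j]$ consists of the $q^j$ vertices of depth $j$.
\item For $x\in C$, the \emph{subcone} $C_x$ is the cone with root $x$ formed by the vertices whose geodesic to $v$ passes through $x$.
\item For $x\notin C$ we put $d(x,C)=d(x,v)$. For $a\geq1$ we let $S(C,a)=\{x\notin C: d(x,C)=a\}$.
\end{enumerate}
\end{Def}

Inside a cone we speak of parents and children in the usual way. Two adjacent vertices of the same level are \emph{siblings}. As $l\geq3$, every vertex other than the root has a sibling. Note that $V$ is the disjoint union of the $l$ cones at any one block.

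An \emph{end} is a class of geodesic rays, two rays being identified if they eventually coincide. A cone \emph{contains} the end $\xi$ if the rays of $\xi$ eventually stay in it, and $\partial C$ is the set of ends contained in $C$. A set of vertices \emph{accumulates} at $\xi$ if it meets every cone containing $\xi$. The Stone space of the Boolean algebra generated by the cones and the finite sets is the usual compactification of $V$ by ends.

Each end $\xi$ has a Busemann function $\beta_\xi:V\to\Z$, unique up to a constant. It satisfies
\[\beta_\xi(x)-\beta_\xi(y)=d(x,C)-d(y,C)\]
whenever the cone $C$ contains $\xi$ but neither $x$ nor $y$.

\begin{fact}\label{busemann}
\begin{enumerate}[(i)]
\item Let $x\neq y$ and $\beta_\xi(x)=\beta_\xi(y)$. Then $x$ and $y$ lie in one level of a cone that does not contain $\xi$. Moreover, the ray from $x$ to $\xi$ begins with the first $\lfloor d(x,y)/2\rfloor$ steps of the geodesic from $x$ to $y$.
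\item If $\xi\neq\eta$, then the map $(\beta_\xi,\beta_\eta):V\to\Z^2$ is finite-to-one.
\end{enumerate}
\end{fact}

For (i), consider the first common vertex of the rays from $x$ and $y$ to $\xi$. For (ii), the two values bound both the distance to the line joining $\xi$ to $\eta$ and the position along it.

\begin{Def}
A group $G\leq\Aut(\Gamma)$ is \emph{rich} if it is transitive on the set of cones and, for every cone $C$, the group $G^C$ is transitive on each $C[j]$ and the group $G_{(C)}$ is transitive on each $S(C,a)$.
\end{Def}

The group $\Aut(\Gamma)$ is rich. So are the universal groups of Burger and Mozes \cite{bumo} and of Smith \cite{smi} on the incidence tree, when the local actions are $2$-transitive.

\textbf{Until Section 3, $G$ is a rich group and $H$ is a closed group with $G\leq H\leq\Sym(V)$.}

\begin{lem}\label{rich}
\begin{enumerate}[(i)]
\item $G$ is transitive on the ordered pairs at any given distance, and it is primitive.
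\item If $H_u$ has a finite orbit other than $\{u\}$, then all its orbits are finite.
\item For every cone $C$ there is $\tau\in G$ such that, for $n\geq0$, the cones $\tau^nC$ form a decreasing sequence of subcones with roots in $C[n]$, and the cones $\tau^{-n}C$ increase to $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The sphere of radius $a\geq1$ about $u$ is the union of the sets $S(C,a)$ over the cones $C$ with root $u$, and $G_u$ permutes these cones transitively. Since $l\geq3$, any two adjacent vertices are both at distance $a$ from some vertex. So the graph of pairs at distance $a$ is connected, which gives primitivity.

(ii) If $y\neq u$ lies in a finite orbit of $H_u$, then by (i) the $H$-images of $\{u,y\}$ are the edges of a connected, locally finite, $H$-invariant graph.

(iii) Take $\tau$ with $\tau C=C_x$ for some $x\in C[1]$.
\end{proof}

\subsection{Reducts and Permutation Groups}
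A \emph{group-reduct} of $\Gamma$ is a structure on $V$ whose automorphism group contains $\Aut(\Gamma)$, considered up to equality of automorphism groups. The group-reducts thus correspond to the closed groups between $\Aut(\Gamma)$ and $\Sym(V)$. A closed group that is $n$-transitive for all $n$ equals $\Sym(V)$. We need three standard facts.

\begin{fact}\label{standard}
\begin{enumerate}[(i)]
\item \textup{(\cite{neu})} If a group has only infinite orbits on a set, and $A,B$ are finite subsets, then $gA\cap B=\emptyset$ for some element $g$.
\item \textup{(\cite[Theorem 3.3A]{dm})} A primitive group containing a $3$-cycle contains the finitary alternating group.
\item Let $f,g$ be permutations and $I=\supp f\cap\supp g$. Then $\supp[f,g]\subseteq I\cup fI\cup gI$. If $f^{\pm1}I$ misses $\supp g$ and $g^{\pm1}I$ misses $\supp f$, then on $I$ the commutator $[f,g]$ agrees with $f$ and its inverse agrees with $g$.
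\end{enumerate}
\end{fact}

Part (iii) is checked by following a point through the four factors.

\begin{Def}
A set $X\subseteq V$ is \emph{tame} if it is invariant under $H_{(F)}$ for some finite $F$. It is \emph{radial} on a cone $C$ if $X\cap C$ is a union of levels of $C$.
\end{Def}

The tame sets form an $H$-invariant Boolean algebra containing the finite sets. An $H_{(F)}$-invariant set $X$ is radial on each cone $C$ that misses $F$, because $G^C\leq H_{(F)}$. Any cone is, apart from a finite set, a finite union of subcones that miss $F$. So if $X$ has infinite intersection with a cone, then it contains infinitely many levels of a subcone that misses $F$.

\subsection{Profiles}
\begin{Def}
Let $F$ be a finite subset of a cone $C_0$.
\begin{enumerate}[(i)]
\item The \emph{profile} of $(F,C_0)$ is the function $p$ that sends $a\geq1$ to the $H_{(F)}$-orbit containing $S(C_0,a)$. It is well defined because $G_{(C_0)}\leq H_{(F)}$.
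\item The \emph{reach} of the profile is the largest depth in $C_0$ of a vertex of $F$.
\item An integer $a\geq1$ is a \emph{jump} of $p$ if $p(a)\neq p(a+2)$.
\end{enumerate}
\end{Def}

\begin{Def}
Let $U\subseteq V$. Distinct vertices $x,y$ are \emph{$U$-twins} if they lie in the same orbit of $H^U$.
\end{Def}

If $C$ is a cone and $h\in H$, then any two distinct vertices of $h(C[j])$ are $hC$-twins. The next lemma is reminiscent of the independent orbits of \cite{ak}: the constants $F$ can be placed in any cone we like.

\begin{lem}\label{block}
Let $p$ be the profile of $(F,C_0)$, with reach $r$, and let $x,y$ be $U$-twins. Let $C$ be a cone containing neither $x$ nor $y$, such that $p(d(x,C))\neq p(d(y,C))$. Then $U$ meets $gF$ for every $g\in G$ with $gC_0=C$. In particular, $U$ contains a vertex of depth at most $r$ in $C$.
\end{lem}

\begin{proof}
Let $f\in H^U$ send $x$ to $y$. If $U$ misses $gF$, then $g^{-1}fg\in H_{(F)}$. This element sends $g^{-1}x\in S(C_0,d(x,C))$ to $g^{-1}y\in S(C_0,d(y,C))$, contrary to the hypothesis.
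\end{proof}

\section{Classification of the Group-Reducts}

\subsection{Statement of Main Result}
\begin{thm}\label{main}
Let $k\geq2$ and $l\geq3$, and let $G$ be a rich group of automorphisms of $\Gamma=\Gamma_{k,l}$. If $H$ is a closed group with $G\leq H\leq\Sym(V)$, then $H\leq\Aut(\Gamma)$ or $H=\Sym(V)$.
\end{thm}

Taking $G=\Aut(\Gamma)$ answers the question from \cite{bm}.

\begin{cor}\label{reducts}
For $k\geq2$ and $l\geq3$, the graph $\Gamma_{k,l}$ has no proper non-trivial group-reducts.
\end{cor}

\subsection{Recognising the symmetric group}
The first criterion says that it is enough to be able to move one vertex at a time.

\begin{lem}\label{onevertex}
Suppose that for every finite $F$ the group $H_{(F)}$ fixes no vertex outside $F$. Then $H=\Sym(V)$.
\end{lem}

\begin{proof}
Let $P_r(u)$ be the ball of radius $r$ about $u$, with $u$ removed. Some element of $H_{(P_r(u))}$ moves $u$, necessarily to a distance $d_r>r$. Conjugating by $G$, we see that for \emph{every} $u$ and \emph{every} $y$ with $d(u,y)=d_r$, some element of $H_{(P_r(u))}$ sends $u$ to $y$.

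Let $F$ be finite and let $u,u'\notin F$ be adjacent. Choose $r$ with $F\subseteq P_r(u)\cap P_r(u')$, and a vertex $y$ at distance $d_r$ from both $u$ and $u'$. Then $u$, $y$ and $u'$ lie in one orbit of $H_{(F)}$. Hence a cone $C$ that misses $F$ lies in a single orbit. Any $u\notin F$ belongs to this orbit, since for large $r$ the sphere of radius $d_r$ about $u$ meets $C$. So $H_{(F)}$ is transitive on $V\setminus F$ for every finite $F$, and $H=\Sym(V)$.
\end{proof}

The second criterion deals with maps that treat the levels of a cone differently from one another.

\begin{lem}\label{levels}
Let $D$ be a cone and let $J_0\subseteq\N$ be infinite and coinfinite. Suppose that $\gamma\in H$ fixes $D[j]$ pointwise for $j\in J_0$, and maps $D[j]$ into $V\setminus D$ for $j\notin J_0$. Then $H=\Sym(V)$.
\end{lem}

\begin{proof}
Take $\tau$ for $D$ as in Lemma \ref{rich}(iii). Put $D_n=\tau^{-n}D$ and $K=\bigcup_{n\geq0}G^{D_n}$. Let $\lambda(x)$ be the depth of $x$ in $D_n$ minus $n$, for large $n$. The group $K$ preserves $\lambda$ and is normalised by $\tau$. For $g\in K$ and $J\subseteq\Z$, let $g_J$ agree with $g$ on $\lambda^{-1}(J)$ and be the identity elsewhere. The map $g\mapsto g_J$ is a continuous homomorphism. Put
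\[\mathcal{J}=\{J\subseteq\Z: g_J\in H\text{ for all }g\in K\}.\]

The derived group $[K,K]$ is dense in $K$. Indeed, given $g\in G^{D_n}$ and a finite set $A$, choose $\sigma\in K$ such that $\sigma D_n$ misses $A$. Then $[g,\sigma]$ agrees with $g$ on $A$. So to prove $J\in\mathcal{J}$ it suffices to consider $g\in[K,K]$.

\textbf{Step 1.} $\mathcal{J}$ contains a set other than $\emptyset$ and $\Z$.

Let $g,g'\in G^D$. The element $\gamma g\gamma^{-1}$ is supported in $\gamma D$, and it agrees with $g_{J_0}$ on $D$. Hence $[g,g']_{J_0}=[\gamma g\gamma^{-1},g']\in H$. Conjugating by $\tau^{-n}$, we get $f_{J_0-n}\in H$ for all $f\in[G^{D_n},G^{D_n}]$. There are infinitely many $n$ with $n\in J_0$ and $n+1\notin J_0$. Along a sequence of such $n$, the sets $J_0-n$ converge pointwise to a set $J$ with $0\in J$ and $1\notin J$. As $H$ is closed, $f_J\in H$ for all $f\in[K,K]$. So $J\in\mathcal{J}$.

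\textbf{Step 2.} There is $\delta\in\N\setminus\{1\}$ such that $\mathcal{J}$ contains every coset of $\delta\Z$.

The family $\mathcal{J}$ is closed under shifts, complements and pointwise limits. It is closed under intersections because $[g_J,g'_{J'}]=[g,g']_{J\cap J'}$. Call two integers equivalent if no member of $\mathcal{J}$ separates them. This relation is shift-invariant, so it is congruence modulo some $\delta\in\N$, and $\delta\neq1$ by Step 1. Each class is an intersection of members of $\mathcal{J}$, and so belongs to $\mathcal{J}$.

Any cone $C$ can be moved by $G$ so that it has the same root as $D$ and its complement lies in $D$. After this move, $S(C,a)\subseteq D[a]$ for all $a$. Consequently, for every cone $C$ and every $g\in G_{(C)}$, the group $H$ contains the permutation that agrees with $g$ on the sets $S(C,a)$ with $a\equiv1\pmod\delta$ and is the identity elsewhere.

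\textbf{Step 3.} $H$ contains a $3$-cycle.

Fix a vertex $u$, and let $w_1,\ldots,w_k$ be the blocks through it. Put
\[N_i=\{x\notin C(w_i,u): d(x,u)\equiv0\},\qquad O_i=\{x\notin C(w_i,u): d(x,u)\equiv1\},\]
with congruences modulo $\delta$. As $\delta\neq1$, these $2k$ sets and $\{u\}$ are pairwise disjoint.

Choose $s_i\in w_i\setminus\{u\}$. Since $l\geq3$, some $g_i\in G$ fixes $C(w_i,s_i)$ pointwise and moves $u$. Let $\gamma_i\in H$ be obtained from $g_i$ and this cone as at the end of Step 2. We have $d(x,s_i)=d(x,u)+1$ on $C(w_i,u)$, and $d(x,s_i)=d(x,u)$ on the cones at the vertices of $w_i\setminus\{u,s_i\}$. The maps $g_i^{\pm1}$ send $C(w_i,u)$ to cones of the second kind. So, with $Q_i=\{u\}\cup\bigcup_{j\neq i}N_j$,
\[\supp\gamma_i\subseteq Q_i\cup O_i\qquad\text{and}\qquad\gamma_i^{\pm1}Q_i\subseteq O_i.\]

Put $I_j=\{u\}\cup N_{j+1}\cup\cdots\cup N_k$ and $O_{\leq j}=O_1\cup\cdots\cup O_j$. Define $\pi_1=\gamma_1$ and $\pi_{j+1}=[\pi_j,\gamma_{j+1}]$. We claim that
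\[\supp\pi_j\subseteq I_j\cup O_{\leq j}\qquad\text{and}\qquad\pi_j^{\pm1}I_j\subseteq O_{\leq j}.\]
This holds for $j=1$. If it holds for some $j<k$, then $\supp\pi_j\cap\supp\gamma_{j+1}=I_{j+1}$. This set is sent by $\pi_j^{\pm1}$ into $O_{\leq j}$, which misses $\supp\gamma_{j+1}$. It is sent by $\gamma_{j+1}^{\pm1}$ into $O_{j+1}$, which misses $\supp\pi_j$. Fact \ref{standard}(iii) now gives the claim for $j+1$. At the last stage the intersection is $I_k=\{u\}$, so $\pi_k$ is a $3$-cycle.

Since $H$ is primitive and closed, Fact \ref{standard}(ii) gives $H=\Sym(V)$.
\end{proof}

\subsection{Analysis of Profiles}
We show that a group $H\neq\Sym(V)$ has profiles that are not eventually periodic, and then that it has a profile whose jumps have bounded gaps. The last subsection derives from this that cones are tame.

\subsubsection{Periodic profiles}

\begin{lem}\label{periodic}
Let $\delta\geq1$. Suppose that every profile $p$ satisfies $p(a)=p(a+\delta)$ for all large $a$. Then $H=\Sym(V)$.
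\end{lem}

\begin{proof}
Let $C$ be a cone missing a finite set $F$. Let $C'$ be another cone with the same root. Then $F\subseteq C'$, and $S(C',j)\subseteq C[j]$ for all $j\geq1$. So the hypothesis gives:
\begin{equation}\label{per}
\text{$C[j]$ and $C[j+\delta]$ lie in the same orbit of $H_{(F)}$ for all large $j$.}
\end{equation}

Suppose $H\neq\Sym(V)$. By Lemma \ref{onevertex} there is a finite $F$ such that $H_{(F)}$ has a finite orbit outside $F$. Choose $F$ of least size $m$, and let $v$ lie in such an orbit. By \eqref{per} and Lemma \ref{rich}(ii), we have $m\geq2$.

Put $E=F\cup\{v\}$. For $e\in E$, let $n(e)$ be the size of the orbit of $e$ under $H_{(E\setminus\{e\})}$. These numbers do not change when $E$ is moved by $H$. Let $M$ be the largest of those that are finite, and choose $\rho$ with $q^\rho>M$. Then:
\begin{equation}\label{stem}
\text{if $e$ has depth at least $\rho$ in a cone missing $E\setminus\{e\}$, then $n(e)=\infty$.}
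\end{equation}
The same holds for every $H$-image of $E$.

\textbf{Step 1.} There is $x\in F$ with $n(x)=\infty$.

Write $F=\{z_1,\ldots,z_m\}$. For $i=1,\ldots,m-1$ in turn, use the minimality of $m$ and Fact \ref{standard}(i) to fix $z_1,\ldots,z_i$ and move the remaining points of $E$ to distance greater than $2\rho$ from them. Afterwards, each of $z_1,\ldots,z_{m-1}$ is at distance greater than $2\rho$ from all other points of $E$.

Let $x$ be a point of $E$ farthest from $v$. As $m\geq2$, we have $d(x,v)>2\rho$. So $x$ is at distance greater than $2\rho$ from all other points of $E$, even if $x=z_m$. Consider the cone that misses $v$, has its root on the geodesic from $v$ to $x$, and contains $x$ at depth $\rho$. Any other point of $E$ in this cone would have depth at most $\rho$, and so would be within $2\rho$ of $x$. Hence there is none, and $n(x)=\infty$ by \eqref{stem}.

\textbf{Step 2.} We obtain a contradiction.

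Put $F_1=F\setminus\{x\}$ and $L=H_{(F_1)}$. The orbit $Y=Lv$ is infinite, by the minimality of $m$. For $u\in Y$ let
\[X(u)=\{x': (u,x')\in L\cdot(v,x)\}.\]
Each $X(u)$ is an infinite orbit of $L_u$, by Step 1. Each vertex lies in at most $n(v)\leq M$ of the sets $X(u)$.

Choose a cone $C_0$ missing $F_1$ such that $Y$ contains infinitely many levels of $C_0$. Given a subcone $C_{i-1}$ of $C_0$, choose $u_i\in Y$ of depth at least $\rho$ in $C_{i-1}$. Since $n(v)$ is finite, \eqref{stem} applied to the sets $F_1\cup\{x',u_i\}$ with $x'\in X(u_i)$ shows that $X(u_i)\subseteq C_{i-1}$. So $X(u_i)$ contains infinitely many levels of a subcone $C_i$ of $C_{i-1}$ that misses $u_i$.

The $u_i$ are distinct. Take $n>\delta M$. By \eqref{per}, each of $X(u_1),\ldots,X(u_n)$ contains all sufficiently deep levels of $C_n$ in some residue class modulo $\delta$. So $M+1$ of these sets share a vertex, which is impossible.
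\end{proof}

\subsubsection{Profiles with sparse jumps}
Say that a profile is \emph{sparse} if it has infinitely many jumps and the gaps between consecutive jumps are unbounded. Say that $U\subseteq V$ is \emph{$\xi$-level} if $\beta_\xi(x)=\beta_\xi(y)$ for all $U$-twins $x,y$.

\begin{lem}\label{mostlevel}
Suppose that some profile is sparse. Then there is $N$ such that, for every end $\xi$, among any $N$ pairwise disjoint $H$-images of cones at least one is $\xi$-level.
\end{lem}

\begin{proof}
Let $p$ be a sparse profile, belonging to $(F,C_0)$ and of reach $r$. For every $L$ there are arbitrarily large jumps $a$ such that none of $a+1,\ldots,a+L$ is a jump. There are also arbitrarily large jumps $a$ such that none of $a-1,\ldots,a-L$ is a jump. If $a$ is a jump and $a+t$ is not, then
\begin{equation}\label{conflict}
p(a)\neq p(a+t)\quad\text{or}\quad p(a+2)\neq p(a+2+t).
\end{equation}

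\textbf{Step 1.} Let $\zeta$ be an end, let $U_1,\ldots,U_n$ be pairwise disjoint, and let $x_i,y_i$ be $U_i$-twins. If all the values $\beta_\zeta(x_i)$ are equal and $\beta_\zeta(y_i)\neq\beta_\zeta(x_i)$ for all $i$, then $n\leq4|F|$.

Suppose not, and put $t_i=\beta_\zeta(y_i)-\beta_\zeta(x_i)$. We keep more than $2|F|$ indices for which the $t_i$ have the same sign. Choose a large jump $a$ such that no $a+t_i$ is a jump. Let $C$ and $C'$ be cones that contain $\zeta$ but none of the twins, at distances $a$ and $a+2$ from the $x_i$. Choose $g,g'\in G$ with $gC_0=C$ and $g'C_0=C'$. By \eqref{conflict} and Lemma \ref{block}, each $U_i$ meets $gF\cup g'F$. This set has at most $2|F|$ elements, a contradiction.

\textbf{Step 2.} Let $U=hC$ be an $H$-image of a cone. Let $E$ be a cone that misses two $U$-twins and has different distances from them. Let $\mu$ be the probability measure on $\partial E$ with $\mu(\partial E_z)=q^{-j}$ for $z\in E[j]$. Normalise each $\beta_\zeta$ to vanish at the root of $E$, and put $K=2r+8$. Then, for all $\zeta$ in a set of measure at least $1/4$, there are $U$-twins $x,y$ with
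\begin{equation}\label{window}
1-K\leq\beta_\zeta(x)\leq r+2-K\qquad\text{and}\qquad\beta_\zeta(y)\neq\beta_\zeta(x).
\end{equation}

By \eqref{conflict} and Lemma \ref{block}, there is $m\geq K$ such that, for every $z\in E[m]$, the set $U$ contains a vertex of depth at most $r$ in $E_z$. Mark one such vertex for each $z$. Put $t=\lfloor(m+K)/2\rfloor$ and $s=m+r-t$, so that $2s+4\leq m-3$.

Call $x\in U$ \emph{good} if it has a $U$-twin at distance at least $2s+4$. If $x\in h(C[j])$ is not good, then $h(C[j])$ lies in a ball of radius $2s+3$, so $q^j\leq2q^{2s+4}$. Summing over $j$, at most $4q^{2s+4}\leq q^m/2$ vertices of $U$ are not good. So at least half of the $q^m$ marked vertices are good. Hence at least half of the cones $E_z$ with $z\in E[t]$ contain a good marked vertex.

Choose a permutation $z\mapsto z'$ of $E[t]$ that sends each vertex to a sibling. Let $x\in E_z$ be good and marked, with twin $y$ at distance at least $2s+4$, and let $\zeta\in\partial E_{z'}$. If $x$ has depth $n\in[m,m+r]$ in $E$, then $\beta_\zeta(x)=n-2t+1$, which lies in the range required by \eqref{window}.

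Now suppose $\beta_\zeta(x)=\beta_\zeta(y)$. By Fact \ref{busemann}(i), the ray from $x$ to $\zeta$ passes through the vertex $e$ at distance $s+2$ from $x$ on the geodesic to $y$. Since $d(x,z')\leq s+1$, the vertex $e$ has positive depth in $E_{z'}$, and $\zeta\in\partial E_e$. This excludes at most the fraction $1/q\leq1/2$ of $\partial E_{z'}$. Step 2 follows.

\textbf{Conclusion.} Let $U_1,\ldots,U_n$ be pairwise disjoint $H$-images of cones, none of them $\xi$-level. A small enough cone $E$ containing $\xi$ satisfies the hypothesis of Step 2 for all of them. So some end $\zeta$ satisfies \eqref{window} for at least $n/4$ of the $U_i$. The range in \eqref{window} has $r+2$ values, so Step 1 gives $n/4\leq4|F|(r+2)$.
\end{proof}

\begin{lem}\label{compact}
Suppose that some profile is sparse. Then there is a finite $F_0$ such that all orbits of $H_{(F_0)}$ are finite.
\end{lem}

\begin{proof}
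Fix distinct ends $\xi,\eta$ and put $b=(\beta_\xi,\beta_\eta)$. Take $N$ from Lemma \ref{mostlevel}, and pairwise disjoint cones $D_1,\ldots,D_{2N}$. Let $H_i$ be the set of $h\in H$ such that $b\circ h$ is constant on each level of $D_i$. The sets $H_i$ are closed, and by Lemma \ref{mostlevel} they cover $H$. So one of them has non-empty interior. Say $h_0H_{(F)}\subseteq H_i$ with $F$ finite, and put $D=D_i$.

Let $\approx$ be the equivalence relation generated by the pairs $(fx,fy)$, where $f\in H_{(F)}$ and $x,y$ lie in one level of $D$. It is $H_{(F)}$-invariant. The map $b\circ h_0$ is constant on its classes, so they are finite by Fact \ref{busemann}(ii). The size of the class of $x$ depends only on the $H_{(F)}$-orbit of $x$, and it is at least $q^j$ for $x\in D[j]$. Thus every $H_{(F)}$-orbit meets $D$ in a finite set.

As $G$ is transitive on cones, every cone has such a finite set $F$. Let $F_0$ be the union of these sets for the $l$ cones at one block.
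\end{proof}

The proof of the next lemma is a permutation version of the tidying argument of \cite{wil}.

\begin{lem}\label{tidy}
Suppose that all orbits of $H_{(F_0)}$ are finite, for some finite $F_0$. Then there is a profile for which every positive integer is a jump.
\end{lem}

\begin{proof}
Take a cone $C$ with root $x_0$, and $\tau$ as in Lemma \ref{rich}(iii). Put $x_j=\tau^jx_0$. We may assume $x_0\in F_0$. Write $F[i,j]=\bigcup_{i\leq t\leq j}\tau^tF_0$. The orbit of an enumeration of $\tau F_0$ under $H_{(F[-n,0])}$ is finite and decreases with $n$. So it is constant from some $n_0$ on. Put $F=F[-n_0,0]$.

We claim that for $f\in H_{(F)}$, $n\geq n_0$ and $j\geq0$, some element of $H_{(F[-n,0])}$ agrees with $f$ on $F[1,j]$. This is trivial for $j=0$. Suppose $f'$ works for $j-1$. Then $f'^{-1}f$ fixes $F[j-1-n_0,j-1]$ pointwise. By the choice of $n_0$, translated by $\tau^{j-1}$, some $f''\in H_{(F[-n,j-1])}$ agrees with $f'^{-1}f$ on $\tau^jF_0$. Then $f'f''$ works for $j$.

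Suppose that $x_j$ and $x_{j+2}$ lie in one $H_{(F)}$-orbit for some $j\geq1$. By the claim they lie in one orbit of $H_{(F[-n_0-i,0])}$, for every $i\geq0$. Applying $\tau^i$, the vertices $x_{j+i}$ and $x_{j+i+2}$ lie in one $H_{(F)}$-orbit. So the orbit of $x_j$ is infinite, which contradicts $F\supseteq F_0$.

Finally choose $n\geq0$ such that $\tau^nC$ misses $F$, and let $w$ be the block containing $x_n$ and $x_{n+1}$. Then $F\subseteq C(w,x_n)$ and $x_{n+a}\in S(C(w,x_n),a)$ for all $a\geq1$. The profile of $(F,C(w,x_n))$ is as required.
\end{proof}

\subsubsection{Profiles with dense jumps}
Say that a profile is \emph{dense} if, for some $b$, any $b$ consecutive positive integers include a jump.

\begin{lem}\label{tame}
If some profile is dense, then every cone is tame.
\end{lem}

\begin{proof}
Let $p$ be the dense profile of $(F,C_0)$, with constant $b$, and let $C$ be a cone. It suffices to find, for each $y\in C[2]$, a tame set between $C_y$ and $C$.

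Let $z$ be the parent of $y$, and let $y'$ and $z'$ be siblings of $y$ and $z$. For $0\leq t<b$, choose subcones $D'\subseteq C_{y'}$ and $D''\subseteq C_{z'}$ with roots in $C[t+2]$. Choose $g',g''\in G$ mapping $C_0$ to $D'$ and $D''$. Put
\[X_t=\{x\in V: g'^{-1}x\text{ and }g''^{-1}x\text{ lie in different orbits of }H_{(F)}\}.\]
This set is invariant under $H_{(g'F\cup g''F)}$, so it is tame.

A vertex outside $C$ has the same distance from $D'$ and $D''$, so $X_t\subseteq C$. A vertex of $C_y[n]$ has distances $n+t+1$ and $n+t+3$ from them, so it lies in $X_t$ whenever $n+t+1$ is a jump. Hence $C_y\subseteq\bigcup_{t<b}X_t\subseteq C$.
\end{proof}

\begin{lem}\label{sheets}
If some profile is dense, then there is $N$ such that at most $N$ pairwise disjoint $H$-images of cones accumulate at any one end.
\end{lem}

\begin{proof}
Let $p$ be a dense profile, of reach $r$. Choose $a\geq4$ with $p(a)\neq p(a+1)$, and put $N=a+1+r$.

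Let finitely many pairwise disjoint $H$-images of cones accumulate at $\xi$. They are tame by Lemma \ref{tame}, so they are all radial on some cone $E$ containing $\xi$. Let $U$ be one of them, and let $J$ be the infinite set of those $m$ with $E[m]\subseteq U$. We show that for each $m\in J$ with $m\geq2$, the set $J$ meets $(m,m+N]$. This suffices, because different sets $U$ give disjoint sets $J$.

All vertices of $U$, with at most one exception, have a $U$-twin. So choose $x\in E[m]$ with a $U$-twin $y$, and put $t=d(x,y)$. Let $x_1$ be the vertex after $x$ on the geodesic to $y$, and let $w$ be the block containing $x$ and $x_1$.

A geodesic that leaves $x$ through any prescribed neighbour can be continued so that it descends in $E$ from its third step on. If the neighbour is the parent of $x$, take the second step to a sibling of the parent. Choose two such geodesics. The first has length $a$ and starts in a block other than $w$. The second has length $a+1$ and starts through a vertex of $w\setminus\{x,x_1\}$. Let $C_1$ and $C_2$ be the subcones of $E$ rooted at their endpoints. Both roots have depth in $(m,m+a+1]$, and
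\[d(x,C_1)=a,\qquad d(x,C_2)=a+1,\qquad d(y,C_1)=d(y,C_2)=a+t.\]
Now $p(a+t)$ differs from $p(a)$ or from $p(a+1)$. By Lemma \ref{block}, the set $U$ contains a vertex of depth at most $r$ in $C_1$ or in $C_2$. The depth of this vertex in $E$ lies in $J\cap(m,m+N]$.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $H\neq\Sym(V)$. We show that $H$ preserves adjacency.

\textbf{Claim 1.} Some profile is dense.

By Lemma \ref{periodic} with $\delta=2$, some profile has infinitely many jumps. It is either dense or sparse. In the second case, Lemmas \ref{compact} and \ref{tidy} provide a dense profile.

\textbf{Claim 2.} Every $h\in H$ extends to a homeomorphism of the compactification of $V$ by ends.

Let $B$ be a cone. Suppose that both $hB$ and its complement accumulate at an end $\xi$. Call a subcone $C$ of $B$ \emph{heavy} if $hC$ accumulates at $\xi$. Then $B$ is heavy, and a heavy $C$ has a heavy subcone $C_x$ with $x\in C[1]$. If there were always two such subcones, we would contradict Lemma \ref{sheets}. So there is a heavy $C$ for which exactly one $x\in C[1]$ gives a heavy $C_x$.

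Choose $g\in G^C$ with $gx\neq x$, and put $\gamma=hgh^{-1}$. The set $hC$ is tame by Lemma \ref{tame}. Choose a cone $D$ containing $\xi$, so small that $hC$ is radial on $D$ and $D\cap hC\subseteq hC_x$. Then $\gamma$ fixes $D\setminus hC$ pointwise. It maps $D\cap hC$ into $hC_{gx}$, which misses $D$. Both $D\setminus hC$ and $D\cap hC$ consist of infinitely many levels of $D$, since both accumulate at $\xi$. Lemma \ref{levels} gives $H=\Sym(V)$, contrary to our assumption.

So there is no such $\xi$. By compactness, $hB$ is a union of finitely many cones and a finite set. Thus $H$ preserves the Boolean algebra generated by the cones and the finite sets, and Claim 2 follows by Stone duality.

\textbf{Claim 3.} If $\beta_\xi(x)=\beta_\xi(y)$ and $h\in H$, then $\beta_{h\xi}(hx)=\beta_{h\xi}(hy)$.

We may assume $x\neq y$. By Fact \ref{busemann}(i), the vertices $x,y$ lie in one level of a cone $B$ that does not contain $\xi$. So $hx$ and $hy$ are $hB$-twins. By Claim 2, some cone $E$ containing $h\xi$ misses $hB$.

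Suppose that $d(hx,E)$ and $d(hy,E)$ differ by $\delta\geq1$. By Lemma \ref{periodic}, some profile $p$ has $p(a)\neq p(a+\delta)$ for infinitely many $a$. So Lemma \ref{block} applies to a subcone of $E$, and $hB$ meets $E$. This contradiction proves Claim 3.

\textbf{Conclusion.} For $x,y\in V$ put
\[\Omega(x,y)=\{\xi:\beta_\xi(x)=\beta_\xi(y)\},\qquad Z(x,y)=\{z\in V:\Omega(x,z)\supseteq\Omega(x,y)\}.\]
By Claim 3, applied to $h$ and to $h^{-1}$, we have $hZ(x,y)=Z(hx,hy)$ for all $h\in H$. Always $x,y\in Z(x,y)$.

Suppose that $x$ and $y$ are adjacent, in the block $w$. Then $\Omega(x,y)$ is the union of the sets $\partial C(w,s)$ over $s\in w\setminus\{x,y\}$. Let $z\in Z(x,y)$. The vertex $z$ lies in none of these cones, since otherwise an end $\xi$ beyond $z$ would have $\beta_\xi(z)<\beta_\xi(x)$. Hence $d(z,s)=d(x,s)=1$ for each such $s$, and so $z\in\{x,y\}$.

Suppose instead that $d(x,y)\geq2$. Let $x_1$ follow $x$ on the geodesic to $y$, and let $z$ be a third vertex of the block containing $x$ and $x_1$. By Fact \ref{busemann}(i), the ray from $x$ to any $\xi\in\Omega(x,y)$ passes through $x_1$. So $\beta_\xi(z)=\beta_\xi(x)$, and $z\in Z(x,y)\setminus\{x,y\}$.

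Therefore distinct vertices $x,y$ are adjacent if and only if $|Z(x,y)|=2$. It follows that $H\leq\Aut(\Gamma)$.
\end{proof}

\section{Maximal-closed subgroups of Sym$(\mathbb{N})$ with finite suborbits}

\begin{Def}
A subgroup of $\Sym(\N)$ is \emph{maximal-closed} if it is maximal among the proper closed subgroups. Its \emph{suborbits} are the orbits of its point stabilisers.
\end{Def}

Theorem \ref{main} can be restated without reference to the topology, by applying it to the closure of a given group.

\begin{cor}
Let $k\geq2$ and $l\geq3$.
\begin{enumerate}[(i)]
\item If $G\leq\Aut(\Gamma_{k,l})$ is rich and $f\in\Sym(V)\setminus\Aut(\Gamma_{k,l})$, then $\langle G,f\rangle$ is $n$-transitive for every $n$.
\item Let $S$ be a non-empty proper subset of the positive integers. Suppose that $f\in\Sym(V)$ satisfies $d(x,y)\in S\Leftrightarrow d(fx,fy)\in S$ for all $x,y$. Then $f$ is an automorphism of $\Gamma_{k,l}$.
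\end{enumerate}
\end{cor}

\begin{proof}
(i) The closure of $\langle G,f\rangle$ is $\Sym(V)$. (ii) These permutations form a proper closed subgroup of $\Sym(V)$ containing $\Aut(\Gamma_{k,l})$.
\end{proof}

Macpherson \cite{mac} proved that the infinite, connected, locally finite distance-transitive graphs are exactly the graphs $\Gamma_{k,l}$ with $k,l\geq2$. For $l=2$ these are the regular trees. The automorphism group of such a tree is properly contained in the stabiliser of its bipartition, which is a proper closed subgroup. So the condition $l\geq3$ in Theorem \ref{main} cannot be dropped.

The non-trivial suborbits of $\Aut(\Gamma_{k,l})$ have sizes $k(l-1)q^j$ for $j\geq0$. For $l\geq3$ these sizes determine $k(l-1)$ and $(k-1)(l-1)$, and hence $k$ and $l$. Identifying each vertex set with $\N$, we obtain the following from Corollary \ref{reducts}.

\begin{thm}
The automorphism group of an infinite, connected, locally finite distance-transitive graph is maximal-closed if and only if the graph is not bipartite. The groups $\Aut(\Gamma_{k,l})$ with $k\geq2$ and $l\geq3$ are pairwise non-conjugate maximal-closed subgroups of $\Sym(\N)$, and all their suborbits are finite.
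\end{thm}

\end{document}
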